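\documentclass[11pt,a4paper]{amsart}

\usepackage{mathtools}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}

\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\numberwithin{equation}{section}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Fix}{Fix}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\TX}{\mathcal{T}(X)}
\newcommand{\gL}{\mathcal{L}}
\newcommand{\gR}{\mathcal{R}}
\newcommand{\gJ}{\mathcal{J}}

\allowdisplaybreaks

\begin{document}

\title{$\gL$-trivial transformation semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20M20; Secondary 68Q70, 05C05, 05D05}

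\begin{abstract}
Brzozowski and Li found the maximum sizes of the $\gR$-trivial and of the $\gJ$-trivial semigroups of transformations of $n$ points, and Brzozowski listed the $\gL$-trivial case as an open problem. We solve it for every $n$. Combining a tree method resembling that of Cain, Malheiro and Paulista with an argument in exterior algebra, we give an exact formula for the maximum size, which is asymptotic to $\eu^2(n-1)!$, and we prove that only one semigroup attains it, up to renaming the points. This determines the syntactic complexity of $\gL$-trivial regular languages.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the class of $\gL$-trivial subsemigroups of the full transformation semigroup $\TX$, where $X$ is a set of $n$ points. We prove that the largest of them have exactly
\begin{equation}\label{formula}
\ell_n=\sum_{m=0}^{n-1}\ \sum_{r=0}^{n-1-m}\binom{n-1-m}{r}\frac{(n-1-r)!}{m!}\ \sim\ \eu^2(n-1)!
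\end{equation}
elements, and that they are the conjugates of one explicit monoid.

The corresponding results for Green's relations $\gR$ and $\gJ$ are due to Brzozowski and Li \cite{BLi}. The maximum size is $n!$ in the $\gR$-trivial case and, for $n\geqslant2$, it is $\lfloor\eu(n-1)!\rfloor$ in the $\gJ$-trivial case. They state these results in terms of syntactic complexity, that is, the size of the syntactic semigroup of a regular language whose minimal automaton has $n$ states. Brzozowski's survey \cite{Survey} names the syntactic complexity of $\gL$-trivial languages as an open problem. It cannot be settled by left--right duality, because the dual of a semigroup of transformations of $n$ points need not act faithfully on $n$ points. The first values of the three maxima are the following.
\begin{center}
\begin{tabular}{l|rrrrrrr}
$n$&1&2&3&4&5&6&7\\\hline
$\gJ$-trivial \cite{BLi}&1&2&5&16&65&326&1957\\
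$\gR$-trivial \cite{BLi}&1&2&6&24&120&720&5040\\
$\gL$-trivial&1&3&9&32&139&729&4515
\end{tabular}
\end{center}

The best published estimates that we know for the $\gL$-trivial case come from neighbouring classes. An $\gL$-trivial semigroup is aperiodic, and there are $(n+1)^{n-1}$ aperiodic transformations (see \cite{BSz}). In the other direction, a semigroup whose idempotents are all constant maps, called a definite semigroup, is $\gL$-trivial. Brzozowski and Liu \cite{BLiu} constructed a definite semigroup of size $\lfloor\eu(n-1)!\rfloor$ and conjectured that none is larger, and Iv\'an and Nagy-Gy\"orgy \cite{ING} obtained the upper bound $n((n-1)!-(n-3)!)$ for that subclass. As an auxiliary step we need the conjectured bound, together with an estimate of how far below it a semigroup of a different shape must lie. We include a full proof of both.

Maximum sizes have been found for several other kinds of subsemigroups of $\TX$. Biggs, Rankin and Reis \cite{BRR} treated nilpotent semigroups; Gray and Mitchell \cite{GM} treated left zero, right zero, completely simple and inverse semigroups; and Cameron et al.\ \cite{Null} treated null semigroups. Also related is the work of Cain, Malheiro and Paulista \cite{CMP} on commutative nilpotent semigroups. They list the points of $X$ according to a partition derived from the semigroup, write each transformation as a word, and control each branching in the tree of prefixes of these words by the levels that precede it. When the zero has rank greater than $1$, they split the semigroup along the kernel classes of the zero. Both ideas have counterparts here. Our semigroups need not be commutative or have a zero, so the restriction on branchings has a different origin: each letter is confined to an equivalence class determined by an earlier letter. An $\gL$-trivial monoid also splits along many partitions at once, and much of our work consists in showing how these partitions restrict one another.

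Section~\ref{prelim} fixes notation and collects elementary facts. Section~\ref{trees} attaches a tree to each definite semigroup and estimates its number of leaves. In Section~\ref{main} we construct an $\gL$-trivial monoid of size $\ell_n$, prove that it is a largest one, and prove that it is unique.

\section{Preliminaries}\label{prelim}

We take $X=\{1,\ldots,n\}$, with $n\geqslant1$. Transformations act on the right and are composed from left to right. For $\beta\in\TX$ we write $\Fix\beta$ for its set of fixed points and $\beta^\omega$ for its unique idempotent power. The {\it orbits} of $\beta$ are the connected components of the graph on $X$ with edges $\{x,x\beta\}$, and $\Omega(\beta)$ is the partition of $X$ into orbits. The {\it join} $\kappa\vee\kappa'$ of two partitions is the finest partition that both refine. A block is {\it trivial} if it is a singleton. The {\it defect} of a partition $\kappa$ of $X$ is $n-|\kappa|=\sum_{B\in\kappa}(|B|-1)$.

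A subsemigroup $S$ of $\TX$ is {\it $\gL$-trivial} if $S^1\beta=S^1\gamma$ implies $\beta=\gamma$, for all $\beta,\gamma\in S$. It is {\it definite} if $\beta^\omega$ is constant for every $\beta\in S$. Semigroups are non-empty, and submonoids of $\TX$ contain the identity map $\id$.

The next lemma gathers standard properties. Statements (2) and (3) have counterparts for $\gJ$-trivial monoids in \cite{Saito} and \cite{BLi}, respectively.

\begin{lemma}\label{basic}
Let $M$ be an $\gL$-trivial submonoid of $\TX$ and let $\beta,\gamma\in M$.
\begin{enumerate}
\item We have $\im\beta^\omega=\Fix\beta$. Each orbit of $\beta$ contains exactly one fixed point, and $\beta^\omega$ maps the orbit to that point.
\item $\Omega(\beta\gamma)=\Omega(\beta)\vee\Omega(\gamma)$.
\item If $\Fix\beta=\Fix\gamma$, then $\Omega(\beta)=\Omega(\gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varepsilon=(\beta\gamma)^\omega$. Both $\gamma\varepsilon$ and $\beta\gamma\varepsilon$ are left multiples of $\varepsilon$, and $\varepsilon$ is a left multiple of each of them. Hence both are equal to $\varepsilon$, and so
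\begin{equation}\label{absorb}
\beta\varepsilon=\gamma\varepsilon=\varepsilon.
\end{equation}
Taking $\gamma=\id$ gives $\beta^\omega\beta=\beta\beta^\omega=\beta^\omega$. Thus the iterates of any point $x$ under $\beta$ end at the fixed point $x\beta^\omega$, and (1) follows.

By (1), the orbits of $\beta\gamma$ are the kernel classes of $\varepsilon$. By \eqref{absorb}, the points $x$, $x\beta$ and $x\gamma$ lie in the same one of these classes. So $\Omega(\beta)$ and $\Omega(\gamma)$ refine $\Omega(\beta\gamma)$. Conversely, $x$, $x\beta$ and $x\beta\gamma$ lie in one block of $\Omega(\beta)\vee\Omega(\gamma)$. This proves (2).

If $\Fix\beta=\Fix\gamma$, then the idempotents $\beta^\omega$ and $\gamma^\omega$ have the same image. Hence $\beta^\omega\gamma^\omega=\beta^\omega$ and $\gamma^\omega\beta^\omega=\gamma^\omega$. It follows that $\beta^\omega=\gamma^\omega$, which gives (3).
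\end{proof}

\begin{lemma}\label{adjoin}
If $S$ is an $\gL$-trivial subsemigroup of $\TX$, then adjoining $\id$ and all constant maps to $S$ gives an $\gL$-trivial monoid.
\end{lemma}

\begin{proof}
The resulting set $M$ is clearly a monoid. Suppose that $\beta=\lambda\gamma$ and $\gamma=\mu\beta$, with $\beta,\gamma,\lambda,\mu\in M$ and $\beta\neq\gamma$. If $\gamma$ were constant, then $\beta=\lambda\gamma=\gamma$. So $\gamma$ is not constant, and neither is $\beta$. Hence $\lambda,\mu\in S\cup\{\id\}$. If one of $\beta,\gamma$ is $\id$, then the other is a permutation belonging to $S$, so $\id\in S$. In every case $\beta,\gamma\in S$ and $S^1\beta=S^1\gamma$, a contradiction.
\end{proof}

Our estimates involve the numbers
\[
b_k=(k-1)!\sum_{i=0}^{k-1}\frac1{i!}\qquad(k\geqslant1).
\]
They satisfy $b_{k+1}=kb_k+1$ and $b_k<\eu(k-1)!$, and $b_k=\lfloor\eu(k-1)!\rfloor$ for $k\geqslant2$. The first eight are $1,2,5,16,65,326,1957,13700$.

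\begin{lemma}\label{convex}
Let $\kappa$ be a partition of $X$ of defect $d$. Then
\begin{enumerate}
\item $\prod_{B\in\kappa}(|B|-1)!\leqslant d!$, with equality only if $\kappa$ has at most one non-trivial block;
\item $\prod_{B\in\kappa}b_{|B|}\leqslant b_{d+1}$;
\item $\prod_{B\in\kappa}b_{|B|}\leqslant 2b_d$ if $\kappa$ has at least two non-trivial blocks.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the quotient of the two sides is a multinomial coefficient. The ratio $b_{k+1}/b_k=k+1/b_k$ increases with $k$, so $b_{i+1}b_j\leqslant b_ib_{j+1}$ whenever $i\leqslant j$. Repeating this gives $b_ib_j\leqslant b_1b_{i+j-1}=b_{i+j-1}$, which implies (2). It also gives $b_ib_j\leqslant b_2b_{i+j-2}=2b_{i+j-2}$ for $i,j\geqslant2$. To obtain (3), set aside one non-trivial block, apply the first of these inequalities to the remaining blocks, and then apply the second.
\end{proof}

\section{Definite subsemigroups of $\TX$ and their trees}\label{trees}

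The pieces into which we will split an $\gL$-trivial monoid act as definite semigroups on subsets of $X$. In this section we bound the size of a definite semigroup by a tree of words like that of \cite{CMP}. The role of the $S$-partition of that paper is played by a chain of equivalence relations, familiar from the theory of definite automata \cite{PRS}.

\begin{definition}
Let $S$ be a definite subsemigroup of $\TX$. Let $\rho_0$ be the equality relation on $X$. For $i\geqslant1$, let $x\mathrel{\rho_i}y$ mean that $x\sigma=y\sigma$ for every product $\sigma$ of $i$ elements of $S$. We call $\rho_0\subseteq\rho_1\subseteq\cdots$ the {\it $S$-chain}. It is a {\it comb} if the points can be renamed so that, for each $i\in\{0,\ldots,n-1\}$, the classes of $\rho_i$ are $\{n-i,\ldots,n\}$ and singletons.
\end{definition}

\begin{proposition}\label{chain}
Let $S$ be a definite subsemigroup of $\TX$.
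\begin{enumerate}
\item We have $x\mathrel{\rho_{i+1}}y$ if and only if $x\beta\mathrel{\rho_i}y\beta$ for all $\beta\in S$.
\item There is $h\geqslant0$ such that $\rho_0\subsetneq\rho_1\subsetneq\cdots\subsetneq\rho_h=X\times X$.
\item If $S$ is an ideal of a submonoid $M$ of $\TX$, then $x\mathrel{\rho_i}y$ implies $x\gamma\mathrel{\rho_i}y\gamma$ for all $\gamma\in M$.
\end{enumerate}
\end{proposition}

\begin{proof}
Statement (1) is immediate, and (3) holds because $\gamma S^i\subseteq S^i$ for $i\geqslant1$. Suppose that a product $\beta_1\cdots\beta_{n^2}$ of elements of $S$ has different values at $x$ and $y$. Two of the pairs $(x\beta_1\cdots\beta_j,\,y\beta_1\cdots\beta_j)$, $0\leqslant j\leqslant n^2$, coincide. Hence some element of $S$ fixes two distinct points, which is impossible in a definite semigroup. So $\rho_{n^2}=X\times X$. By (1), the chain is constant as soon as two consecutive terms agree, and (2) follows.
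\end{proof}

When $n\leqslant2$, every $S$-chain is therefore a comb. For larger $n$, the following theorem shows that any other shape causes a substantial loss in size.

\begin{theorem}\label{definite}
Let $S$ be a definite subsemigroup of $\TX$. Then $|S|\leqslant b_n$. If the $S$-chain is not a comb, then $|S|\leqslant b_n-b_{n-1}+1$.
\end{theorem}

\begin{proof}
We will write the elements of $S$ as words, place these words among the leaves of a tree, and count the leaves by descending the tree at random. The last step uses Knuth's estimator for the size of a search tree \cite{Knuth}. Example~\ref{tree example} below shows the tree in a small case.

We may assume that $n\geqslant2$. Let $n_i$ be the number of classes of $\rho_i$. Choose a transversal of $\rho_h$, extend it to a transversal of $\rho_{h-1}$, and continue down to $\rho_0$. This lists $X$ as $x_1,\ldots,x_n$ in such a way that $\{x_1,\ldots,x_{n_i}\}$ is a transversal of $\rho_i$ for each $i$. Associate with $\beta\in S$ the word $w_\beta=(x_1\beta)\cdots(x_n\beta)$.

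For $k\in\{2,\ldots,n\}$, let $i$ be the index with $n_{i+1}<k\leqslant n_i$, and put $\theta_k=\rho_i$. Then $\theta_k$ has at least $k$ classes. Moreover, there is $k'<k$ with $x_k\mathrel{\rho_{i+1}}x_{k'}$; we fix such a $k'$ for each $k$. By Proposition~\ref{chain}(1),
\begin{equation}\label{letters}
x_k\beta\mathrel{\theta_k}x_{k'}\beta\qquad\text{for all }\beta\in S.
\end{equation}
Let $T$ be the tree whose vertices are the words $y_1\cdots y_j$ over $X$, with $0\leqslant j\leqslant n$, such that $y_k\mathrel{\theta_k}y_{k'}$ for $2\leqslant k\leqslant j$. The children of a vertex are its extensions by one letter. The leaves are the vertices of length $n$, and by \eqref{letters} they include the $|S|$ words $w_\beta$.

Let $c_k(y)$ be the size of the $\theta_k$-class of $y$, and define
\[
m_k=\max_{y\in X}c_k(y),\qquad s_k=\sum_{y\in X}\bigl(c_k(y)-1\bigr).
\]
The classes $C$ of $\theta_k$ satisfy $\sum_C(|C|-1)\leqslant n-k$, so
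\begin{equation}\label{classes}
m_k\leqslant n-k+1,\qquad s_k=\sum_C|C|(|C|-1)\leqslant(n-k)m_k.
\end{equation}

Start at the root of $T$ and move repeatedly to a uniformly chosen child. The first letter $y_1$ is uniformly distributed on $X$. For $k\geqslant2$, the letter $y_k$ is chosen uniformly from the $\theta_k$-class of $y_{k'}$. By induction, every $y_k$ is uniformly distributed on $X$. A given leaf $y_1\cdots y_n$ is reached with probability $1/\bigl(n\prod_{k=2}^nc_k(y_k)\bigr)$. Hence the number of leaves is the expected value of $n\prod_{k=2}^nc_k(y_k)$. Now
\begin{align*}
\prod_{k=2}^nc_k(y_k)&=1+\sum_{j=2}^n\bigl(c_j(y_j)-1\bigr)\prod_{k=2}^{j-1}c_k(y_k)\\
&\leqslant1+\sum_{j=2}^n\bigl(c_j(y_j)-1\bigr)\prod_{k=2}^{j-1}m_k.
\end{align*}
The expected value of $c_j(y_j)-1$ is $s_j/n$, and $s_n=0$. Therefore
\begin{equation}\label{leaves}
|S|\leqslant n+\sum_{j=2}^{n-1}s_j\prod_{k=2}^{j-1}m_k.
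\end{equation}
By \eqref{classes}, the term of index $j$ is at most
\begin{equation}\label{term}
(n-j)\prod_{k=2}^jm_k\leqslant\frac{(n-1)!}{(n-1-j)!}.
\end{equation}
Thus $|S|\leqslant n+(n-1)!\sum_{i=0}^{n-3}1/i!=b_n$.

If $m_k=n-k+1$ for all $k\in\{2,\ldots,n-1\}$, then each of these $\theta_k$ has one class of size $n-k+1$ and $k-1$ singletons. Together with $\rho_0$ and $\rho_h$ they form the whole $S$-chain, which is then a comb. So suppose that $m_k\leqslant n-k$ for some $k\in\{2,\ldots,n-1\}$. Put $t=n-k+1$ and $g(t)=\sum_{i=0}^{t-2}1/i!$. Note that $b_{n-1}-1=(n-2)!\,g(n-1)$.

If $t=2$, then $s_{n-1}=0$. The last term of \eqref{leaves} vanishes, and the bound falls by $(n-1)!\geqslant b_{n-1}-1$.

If $t\geqslant3$, then for every $j\geqslant k$ the right side of \eqref{term} may be multiplied by $1-1/t$. The bound falls by $(n-1)!\,g(t)/t$. The quotient $g(t)/t$ is non-increasing for $t\geqslant3$, because
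\[
g(t+1)-g(t)=\frac1{(t-1)!}\leqslant\frac2t\leqslant\frac{g(t)}t.
\]
Since $t\leqslant n-1$, the bound falls by at least $(n-2)!\,g(n-1)=b_{n-1}-1$.
\end{proof}

\begin{example}\label{tree example}
Write $[y_1,\ldots,y_n]$ for the transformation that maps each $i$ to $y_i$. Let $n=4$, and let $S$ consist of the maps $[u,u,v,v]$ with $u,v\in\{1,2\}$ and the maps $[u,v,w,w]$ with $u,v,w\in\{3,4\}$. This is a semigroup in which every product of three elements is constant. The classes of $\rho_1$ are $\{1\},\{2\},\{3,4\}$, and those of $\rho_2$ are $\{1,2\},\{3,4\}$. So the $S$-chain is not a comb.

List the points as $1,3,2,4$. The words in $T$ satisfy $y_2\mathrel{\rho_2}y_1$, $y_3\mathrel{\rho_1}y_1$ and $y_4=y_2$. The root has four children, and each of them has two. At the third level there is a branching with two arcs when $y_1\in\{3,4\}$, and no branching otherwise. The fourth level has no branchings. Thus $T$ has $12$ leaves, and $|S|=12=b_4-b_3+1$.
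\end{example}

A better bound holds when few points occur as fixed points. The proof orders the points as in \cite{CMP}, with the set of fixed points in place of the image of the zero.

\begin{proposition}\label{few fixed}
Let $S$ be a definite subsemigroup of $\TX$ and let $K=\bigcup_{\beta\in S}\Fix\beta$. Then
\[
|S|\leqslant(n-1)!\sum_{m=0}^{|K|-1}\frac1{m!}.
\]
\end{proposition}

\begin{proof}
Let $p\in\Fix\beta$ and $\gamma\in S$. Then $\beta^\omega\gamma$ is the constant map with value $p\gamma$, so $p\gamma\in K$. Hence $S$ restricts to a definite semigroup on $K$. For $x,y\in X\setminus K$, write $y\prec x$ if $y=x\beta$ for some $\beta\in S$. This relation is transitive and irreflexive. List the points of $K$ first, followed by the other points in an order that extends $\prec$.

Consider the tree of prefixes of the words $w_\beta$ formed with this order. By Theorem~\ref{definite}, it has at most $b_{|K|}$ vertices of length $|K|$. For $k>|K|$, every element of $S$ maps the $k$-th point to an earlier one, so a vertex of length $k-1$ has at most $k-1$ children. Hence $|S|\leqslant b_{|K|}(n-1)!/(|K|-1)!$, as required.
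\end{proof}

\section{$\gL$-trivial subsemigroups of $\TX$ of maximum order}\label{main}

We first construct a monoid of size $\ell_n$. We then show that, in any $\gL$-trivial monoid, the elements with two or more fixed points can outnumber those of our construction only by less than the loss in Theorem~\ref{definite}. This forces a largest monoid to preserve a comb, and from the comb we recover its elements.

\begin{definition}
For $p\in X$ and $Z\subseteq\{1,\ldots,p-1\}$, let $L_{Z,p}$ be the set of all $\beta\in\TX$ such that
\begin{enumerate}
\item $z\beta=z$ for all $z\in Z$;
\item $x\beta=p$ for all $x\geqslant p$;
\item $x\beta>x$ and $x\beta\notin Z$ for all $x<p$ with $x\notin Z$.
\end{enumerate}
Let $L_n$ be the union of all the sets $L_{Z,p}$.
\end{definition}

If $\beta\in L_{Z,p}$, then $\Fix\beta=Z\cup\{p\}$, and $\beta^\omega$ maps $X\setminus Z$ to $p$. In particular, the sets $L_{Z,p}$ are pairwise disjoint. The elements of $L_n$ with $Z=\emptyset$ form the definite semigroup of \cite{BLiu}. Those with $p=n$ form a $\gJ$-trivial monoid of the maximum size found in \cite{BLi}.

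\begin{example}
The monoid $L_3$ has nine elements. For $Z=\emptyset$ they are $[1,1,1]$, $[2,2,2]$, $[3,2,2]$, $[2,3,3]$ and $[3,3,3]$. For $Z=\{1\}$ they are $[1,2,2]$ and $[1,3,3]$. For $Z=\{2\}$ we obtain $[3,2,3]$, and for $Z=\{1,2\}$ we obtain the identity.
\end{example}

\begin{proposition}\label{construction}
The set $L_n$ is an $\gL$-trivial submonoid of $\TX$ of size $\ell_n$. Moreover, $\ell_n/(n-1)!$ tends to $\eu^2$.
\end{proposition}

\begin{proof}
We have $\id\in L_n$. Let $\lambda\in L_{Z,p}$ and $\mu\in L_{W,q}$. Both maps fix $Z\cap W$ pointwise and map its complement into itself. Consider a point $x<\min\{p,q\}$ outside $Z\cap W$. If $x\lambda\geqslant q$, then $x\lambda\mu=q>x$. Otherwise $x\lambda\mu\geqslant x\lambda\geqslant x$, and at least one of these inequalities is strict. So $x\lambda\mu>x$ in both cases.

If $p\geqslant q$, then every $x\geqslant q$ satisfies $x\lambda\geqslant q$, and hence $x\lambda\mu=q$. Thus $\lambda\mu\in L_{Z\cap W,q}$. If $p<q$, then $\lambda\mu$ maps every $x\geqslant p$ to the point $p\mu\geqslant p$. Thus $\lambda\mu\in L_{Z\cap W,p\mu}$. Therefore $L_n$ is a monoid.

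It also follows that $(\lambda\mu)^\omega$ is constant on the complement of $Z\cap W$, so $\mu(\lambda\mu)^\omega=(\lambda\mu)^\omega$. Suppose that $\beta=\lambda\gamma$ and $\gamma=\mu\beta$ in $L_n$. Then $\beta=(\lambda\mu)^\omega\beta$, and so $\gamma=\mu(\lambda\mu)^\omega\beta=\beta$. Hence $L_n$ is $\gL$-trivial.

Let $|Z|=r$. The points below $p$ and outside $Z$, taken in increasing order, have $n-1-r,\ n-2-r,\ \ldots,\ n-p+1$ possible images. Hence
\begin{equation}\label{piece}
|L_{Z,p}|=\frac{(n-1-r)!}{(n-p)!}.
\end{equation}
Summing over $Z$ and $m=n-p$ gives $|L_n|=\ell_n$. Finally,
\[
\frac{\ell_n}{(n-1)!}=\sum_{m+r\leqslant n-1}\frac{\binom{n-1-m}{r}}{\binom{n-1}{r}}\cdot\frac1{m!\,r!}.
\]
Each quotient of binomial coefficients is at most $1$, and tends to $1$ when $m$ and $r$ are fixed. By dominated convergence, the sum tends to $\eu^2$.
\end{proof}

By \eqref{piece}, the number of elements of $L_n$ whose orbit partition has defect $d$ is
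\begin{equation}\label{layer}
\ell_{n,d}=\sum_{m=0}^d\binom{n-1-m}{r}\frac{d!}{m!},\qquad\text{where }r=n-1-d.
\end{equation}
In particular, $\ell_{n,n-1}=b_n$.

From now on, $M$ denotes an $\gL$-trivial submonoid of $\TX$ that contains all constant maps. We divide $M$ in three ways:
\begin{align*}
M_\kappa&=\{\beta\in M:\Omega(\beta)=\kappa\},\\
M_d&=\{\beta\in M:\Omega(\beta)\text{ has defect }d\},\\
M[F]&=\{\beta\in M:\Fix\beta=F\}.
\end{align*}
We say that $\kappa$ {\it occurs} if $M_\kappa\neq\emptyset$. In that case Lemma~\ref{basic} shows that $M_\kappa$ is a semigroup, and that it restricts to a definite semigroup on each block of $\kappa$. An element is determined by its restrictions, so Theorem~\ref{definite} gives
\begin{equation}\label{product}
|M_\kappa|\leqslant\prod_{B\in\kappa}b_{|B|}.
\end{equation}
By Lemma~\ref{basic}(2), the set $M_{n-1}$ of elements with a single orbit is an ideal of $M$. It is a definite semigroup.

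The next two lemmata restrict the partitions that can occur together. The first uses the exterior algebra method of Lov\'asz \cite{Lovasz}, in the triangular form used for skew families of set pairs (compare \cite{Frankl}).

\begin{lemma}\label{count}
At most $\binom{n-1}{r}$ partitions with $r+1$ blocks occur.
\end{lemma}

\begin{proof}
The case $r=0$ is clear, so let $r\geqslant1$. Let $\kappa_1,\ldots,\kappa_N$ be the partitions in question. Choose an idempotent $\varepsilon_i\in M_{\kappa_i}$ and put $F_i=\im\varepsilon_i$, so that $|F_i|=r+1$. For $i\neq j$, write $i\to j$ if $\varepsilon_j$ is injective on $F_i$. In that case $F_i\varepsilon_j=F_j$.

Suppose that there is a cycle $i_1\to\cdots\to i_t\to i_1$. Then $\beta=\varepsilon_{i_2}\cdots\varepsilon_{i_t}\varepsilon_{i_1}$ permutes $F_{i_1}$, so $\beta^\omega$ fixes this set pointwise. Hence $\beta$ has at least $r+1$ orbits. However, $\Omega(\beta)$ is the join of at least two distinct partitions with $r+1$ blocks, so it has at most $r$ blocks. Thus there is no cycle, and we may renumber the partitions so that $i\to j$ implies $i<j$.

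In the rational vector space with basis $X$, let $V$ be the subspace of vectors whose coefficients sum to zero. It has dimension $n-1$. Every transformation of $X$ acts linearly on $V$, and hence on $\bigwedge^rV$. If $F_i=\{f_0,\ldots,f_r\}$, define
\[
v_i=(f_1-f_0)\wedge\cdots\wedge(f_r-f_0)\neq0.
\]
Then $v_j\varepsilon_j=v_j$. For $i>j$, the map $\varepsilon_j$ identifies two points of $F_i$, so $v_i\varepsilon_j=0$.

Suppose that $\sum_ia_iv_i=0$ is a non-trivial linear relation, and let $j$ be the least index with $a_j\neq0$. Applying $\varepsilon_j$ gives $a_jv_j=0$, a contradiction. So the $v_i$ are linearly independent, and $N\leqslant\dim\bigwedge^rV=\binom{n-1}{r}$.
\end{proof}

Call a partition $\kappa$ {\it concentrated} if it has a block $U_\kappa$ with more than $n/2$ points and all its other blocks are trivial. If such a partition occurs, let $K_\kappa$ be the set of points of $U_\kappa$ that are fixed by some element of $M_\kappa$.

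\begin{lemma}\label{order}
There is a linear order on $X$ in which, for every concentrated partition $\kappa$ that occurs, all points of $X\setminus U_\kappa$ precede all points of $K_\kappa$. Consequently, for $0\leqslant m\leqslant n-1$, at most $\binom{n-1-m}{r}$ of these partitions have $r+1$ blocks and satisfy $|K_\kappa|>m$.
\end{lemma}

\begin{proof}
Draw an arc $z\to p$ whenever $z\notin U_\kappa$ and $p\in K_\kappa$ for some concentrated $\kappa$ that occurs. There are no loops. The required order exists if there are no directed cycles.

Suppose that $z_1\to\cdots\to z_t\to z_1$ is a shortest cycle, with indices taken modulo $t$. Let $\kappa_j$ be a partition giving the arc $z_j\to z_{j+1}$, and write $U_j=U_{\kappa_j}$. Let $\varepsilon_j$ be the idempotent power of an element of $M_{\kappa_j}$ that fixes $z_{j+1}$. Then $\varepsilon_j$ fixes $z_j$ and maps $U_j$ to $z_{j+1}$.

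We claim that $z_{j-1}\in U_j$. If $t=2$, this holds because $z_{j-1}=z_{j+1}$. If $t\geqslant3$ and $z_{j-1}\notin U_j$, then $z_{j-1}\to z_{j+1}$ is an arc, and there is a shorter cycle. This proves the claim, from which we obtain
\[
\{z_{j-1},z_j\}\varepsilon_j=\{z_j,z_{j+1}\}.
\]
Hence $\beta=\varepsilon_1\cdots\varepsilon_t$ permutes $\{z_t,z_1\}$. By Lemma~\ref{basic}(1), $z_t$ and $z_1$ lie in different orbits of $\beta$. On the other hand, any two of the sets $U_j$ intersect, since each has more than $n/2$ points. By Lemma~\ref{basic}(2), their union is contained in a single orbit of $\beta$. This union contains $z_t$ and $z_1$, a contradiction.

For the last assertion, note that $\kappa$ is determined by the $r$-element set $X\setminus U_\kappa$. If $|K_\kappa|>m$, then this set lies among the first $n-1-m$ points.
\end{proof}

We can now compare $M$ with $L_n$, one defect at a time. Put $\delta_4=8$, $\delta_5=10$ and $\delta_d=0$ for $d\geqslant6$. Then
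\begin{equation}\label{delta}
2b_d\leqslant d!+\delta_d\qquad(d\geqslant4).
\end{equation}
Indeed, $2b_4=32$ and $2b_5=130$, while $2b_d<2\eu(d-1)!<d!$ for $d\geqslant6$.

\begin{proposition}\label{three bounds}
Let $0\leqslant d\leqslant n-1$ and $r=n-1-d$. Then
\begin{enumerate}
\item $|M_d|\leqslant\binom nd\,d!$;
\item $|M_d|\leqslant\ell_{n,d}+(\eu-1)(n-1)!/r!$;
\item $|M_d|\leqslant\ell_{n,d}+\binom{n-1}d\delta_d$, provided that $d\geqslant4$ and $d\geqslant\lfloor n/2\rfloor$.
\end{enumerate}
\end{proposition}

\begin{proof}
The set $M_d$ is the union of the sets $M[F]$ with $|F|=n-d$. If $M[F]$ is non-empty, then by Lemma~\ref{basic} its elements have a common orbit partition $\kappa$ and form a semigroup. On each block $B$ of $\kappa$, this semigroup is definite and its elements all have the same fixed point. By Proposition~\ref{few fixed} and Lemma~\ref{convex}(1), $|M[F]|\leqslant\prod_{B\in\kappa}(|B|-1)!\leqslant d!$. This proves (1).

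By \eqref{product} and Lemmata~\ref{convex}(2) and~\ref{count},
\[
|M_d|\leqslant\binom{n-1}rb_{d+1}\leqslant\eu\,\frac{(n-1)!}{r!}.
\]
The term $m=0$ of \eqref{layer} is $(n-1)!/r!$, so (2) follows.

For (3), let $\kappa$ be a partition of defect $d$ that occurs. If it has at least two non-trivial blocks, then $|M_\kappa|\leqslant d!+\delta_d$ by \eqref{product}, Lemma~\ref{convex}(3) and \eqref{delta}. Otherwise it has just one, of size $d+1>n/2$. Then $\kappa$ is concentrated, and Proposition~\ref{few fixed}, applied on $U_\kappa$, gives
\[
|M_\kappa|\leqslant d!+\sum_{m=1}^{|K_\kappa|-1}\frac{d!}{m!}.
\]
Now sum over $\kappa$. By Lemma~\ref{count}, there are at most $\binom{n-1}r$ partitions. By Lemma~\ref{order}, for each $m\in\{1,\ldots,d\}$ the term $d!/m!$ appears at most $\binom{n-1-m}r$ times. Hence
\[
|M_d|\leqslant\binom{n-1}r(d!+\delta_d)+\sum_{m=1}^d\binom{n-1-m}r\frac{d!}{m!}=\ell_{n,d}+\binom{n-1}d\delta_d.\qedhere
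\]
\end{proof}

\begin{proposition}\label{not comb}
If the $M_{n-1}$-chain is not a comb, then $|M|<\ell_n$.
\end{proposition}

\begin{proof}
The hypothesis implies that $n\geqslant3$. By Theorem~\ref{definite}, we have $|M_{n-1}|\leqslant\ell_{n,n-1}-(b_{n-1}-1)$. So it is enough to prove that
\[
E:=\sum_{d=0}^{n-2}\bigl(|M_d|-\ell_{n,d}\bigr)<b_{n-1}-1.
\]

Suppose first that $n\geqslant10$, and put $R=\lceil n/2\rceil-1\geqslant4$. As before, write $r=n-1-d$. If $r<R$, then $d\geqslant\lfloor n/2\rfloor+1\geqslant6$, and $|M_d|\leqslant\ell_{n,d}$ by Proposition~\ref{three bounds}(3). For the other terms we use Proposition~\ref{three bounds}(2). We obtain
\begin{align*}
E&\leqslant(\eu-1)(n-1)!\sum_{r\geqslant R}\frac1{r!}\\
&\leqslant\frac54(\eu-1)\frac{(n-1)!}{R!}&&\text{[because $R\geqslant4$]}\\
&<\frac52\,(n-2)!&&\text{[because $n-1\leqslant2R+1\leqslant R!$]}\\
&\leqslant(n-2)!\sum_{i=0}^{n-3}\frac1{i!}=b_{n-1}-1.
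\end{align*}

Now suppose that $3\leqslant n\leqslant9$. From \eqref{layer},
\[
\ell_{n,0}=1,\quad\ell_{n,1}=n,\quad\ell_{n,2}=2\binom n2-1,\quad\ell_{n,3}=6\binom n3-(3n-4).
\]
By Proposition~\ref{three bounds}(1), the terms of $E$ with $d=0,1,2,3$ are at most $0$, $0$, $1$ and $3n-4$, respectively. Since $\lfloor n/2\rfloor\leqslant4$, Proposition~\ref{three bounds}(3) applies to all the later terms. Those with $d=4$ and $d=5$ are at most $8\binom{n-1}4$ and $10\binom{n-1}5$, and those with $d\geqslant6$ are at most $0$. Adding these bounds for $d\leqslant n-2$ gives the following values.
\begin{center}
\begin{tabular}{l|rrrrrrr}
$n$&3&4&5&6&7&8&9\\\hline
upper bound for $E$&0&1&12&55&198&511&1144\\
$b_{n-1}-1$&1&4&15&64&325&1956&13699
\end{tabular}
\end{center}
In each case $E<b_{n-1}-1$.
\end{proof}

It remains to treat the case of a comb.

\begin{proposition}\label{comb}
Suppose that the $M_{n-1}$-chain is a comb, and name the points as in the definition of a comb. Let $F$ be a non-empty subset of $X$ and let $p=\max F$.
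\begin{enumerate}
\item Every $\beta\in M[F]$ satisfies $x\beta=p$ for $x\geqslant p$, and $x\beta\geqslant x$ for $x\leqslant p$.
\item We have $|M[F]|\leqslant|L_{F\setminus\{p\},p}|$. If equality holds, then the elements of $M[F]$ have at most one non-trivial orbit.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\beta\in M[F]$ and $q=n\beta$. By Proposition~\ref{chain}(3), $\beta$ maps $\{k,\ldots,n\}$ into the $\rho_{n-k}$-class of $q$. This class is $\{q\}$ if $k>q$, and it is $\{k,\ldots,n\}$ if $k\leqslant q$. Hence $k\beta=q$ for $k>q$, and $k\beta\geqslant k$ for $k\leqslant q$. If $q\beta>q$, then $\beta$ interchanges $q$ and $q\beta$, contrary to Lemma~\ref{basic}(1). So $q$ is the largest fixed point of $\beta$. Thus $q=p$, and (1) is proved.

For (2), we may assume that $M[F]\neq\emptyset$. Let $\kappa$ be the common orbit partition of its elements; it has defect $d=n-|F|$. Let $B_f$ be the block containing $f\in F$. By (1), $\{p,\ldots,n\}\subseteq B_p$, and each point below $p$ and outside $F$ is mapped to a larger point of its own block. So there are at most $(|B_f|-1)!$ possible restrictions to $B_f$ when $f\neq p$, and at most $(|B_p|-1)!/(n-p)!$ possible restrictions to $B_p$. By Lemma~\ref{convex}(1) and \eqref{piece},
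\[
|M[F]|\leqslant\frac{\prod_{f\in F}(|B_f|-1)!}{(n-p)!}\leqslant\frac{d!}{(n-p)!}=|L_{F\setminus\{p\},p}|.
\]
The second inequality is strict if $\kappa$ has at least two non-trivial blocks.
\end{proof}

\begin{theorem}\label{maximum}
For every $n\geqslant1$, the maximum size of an $\gL$-trivial subsemigroup of $\TX$ is $\ell_n$.
\end{theorem}

\begin{proof}
The size $\ell_n$ is attained, by Proposition~\ref{construction}. By Lemma~\ref{adjoin}, every $\gL$-trivial subsemigroup lies in an $\gL$-trivial monoid $M$ that contains all constant maps. If the $M_{n-1}$-chain is not a comb, then $|M|<\ell_n$ by Proposition~\ref{not comb}. If it is a comb, then summing the inequality of Proposition~\ref{comb}(2) over all non-empty sets $F$ gives $|M|\leqslant|L_n|=\ell_n$.
\end{proof}

Following the case of equality through this proof identifies the semigroups of maximum size.

\begin{theorem}\label{unique}
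An $\gL$-trivial subsemigroup of $\TX$ has size $\ell_n$ if and only if it is equal to $\pi^{-1}L_n\pi$ for some permutation $\pi$ of $X$.
\end{theorem}

\begin{proof}
The conjugates of $L_n$ are $\gL$-trivial and have size $\ell_n$. Conversely, let $M$ be an $\gL$-trivial subsemigroup of size $\ell_n$. We may assume that $n\geqslant2$. By Lemma~\ref{adjoin} and Theorem~\ref{maximum}, $M$ contains $\id$ and all constant maps. By Proposition~\ref{not comb}, the $M_{n-1}$-chain is a comb, and we name the points accordingly. Equality must hold in Proposition~\ref{comb}(2) for every $F$. Therefore every element of $M$ has at most one non-trivial orbit, and for each $x\in X$ there is exactly one $\eta_x\in M$ with $\Fix\eta_x=X\setminus\{x\}$.

The non-trivial orbit of $\eta_x$ is $\{x,x\eta_x\}$. Any two of these pairs intersect, since otherwise Lemma~\ref{basic}(2) would give a product with two non-trivial orbits. By Proposition~\ref{comb}(1), the pair for $x=n-1$ is $\{n-1,n\}$. It follows that $x\eta_x\in\{n-1,n\}$ for all $x\leqslant n-2$, and then that $x\eta_x$ is the same point for all these $x$. Interchanging the names of $n-1$ and $n$ does not alter the comb, so Proposition~\ref{comb} remains valid after such a change. Hence we may assume that
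\[
x\eta_x=n\qquad\text{for all }x<n.
\]

Let $\beta\in M$, let $p=\max\Fix\beta$ and let $Z=\Fix\beta\setminus\{p\}$. We claim that the points of $Z$ form trivial orbits of $\beta$. If $p<n$, then the orbit of $p$ contains $n$, so it is the only non-trivial orbit. If $p=n$, consider the product of the maps $\eta_x$ with $x\notin\Fix\beta$. It fixes $\Fix\beta$ pointwise and maps all other points to $n$. By Lemma~\ref{basic}(3), it has the same orbits as $\beta$. This proves the claim.

Thus $\beta$ maps $X\setminus Z$ into itself. Together with Proposition~\ref{comb}(1), this shows that $\beta\in L_{Z,p}$. So $M\subseteq L_n$, and the two monoids are equal because they have the same size.
\end{proof}

Finally, we state the answer in the terms used in \cite{Survey}. A regular language is {\it $\gL$-trivial} if its syntactic monoid is $\gL$-trivial. Recall that the syntactic semigroup is isomorphic to the transition semigroup of the minimal complete deterministic automaton, that is, to the semigroup of transformations of its states induced by non-empty words.

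\begin{corollary}
The largest syntactic complexity of an $\gL$-trivial regular language whose minimal automaton has $n$ states is $\ell_n$. Every such language attaining this value has transition semigroup $L_n$, for a suitable numbering of the states.
\end{corollary}

\begin{proof}
The upper bound and the second assertion follow from Theorems~\ref{maximum} and~\ref{unique}. Consider the automaton with set of states $X$, initial state $1$ and single final state $n$, having one letter for each element of $L_n$. Every state is reachable, because $L_n$ contains the constant maps. Let $\tau=[2,3,\ldots,n,n]\in L_n$. If $x<y$, then $\tau^{n-y}$ maps $y$ to $n$ and maps $x$ to a smaller state. So the automaton is minimal. The syntactic semigroup and the syntactic monoid of its language are both isomorphic to $L_n$.
\end{proof}

\end{document}
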